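\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cC}{\mathcal C}

\title[A short proof of stability for Gel'fand's problem]{A short proof of quantitative stability for Gel'fand's inverse boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burago, Ivanov, Lassas and Lu proved that finitely many Neumann eigenvalues and boundary values of eigenfunctions, given with errors, determine a manifold of bounded geometry up to a double-logarithmic error in the Gromov--Hausdorff distance. We give a short proof of this theorem, with the exponent $1/16$ in every dimension. No unique continuation theorem is quoted. The estimate we need follows from one differential inequality for the heat flow at complex times. The approximating metric space is then computed from spectral projections of finite matrices.
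\end{abstract}

\maketitle

\section{Introduction}

Gel'fand's inverse boundary problem asks for the recovery of a compact Riemannian manifold from its Neumann eigenvalues and the boundary values of its eigenfunctions. Uniqueness is due to Belishev and Kurylev \cite{BK}, and rests on the boundary control method \cite{Be} and Tataru's unique continuation theorem \cite{T}. Stability without a rate was obtained in \cite{KKL0,AKKLT}. Tataru's theorem was made quantitative in \cite{BKL1,LL}. This led to $\log$-$\log$ estimates, first for interior data on closed manifolds \cite{BKL2}, and then for the boundary problem in the work of Burago, Ivanov, Lassas and Lu \cite{BILL}. Later results on the Euclidean wave operator \cite{FO}, on potentials \cite{Lu} and on singular spaces \cite{HL} also rely on Tataru's method. The purpose of this paper is to prove the main theorem of \cite{BILL} by a more elementary route.

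Let $\mathcal M=\mathcal M_n(D,K_1,K_2,i_0)$ be the class of compact connected Riemannian manifolds $(M,g)$ of dimension $n\ge2$, with smooth nonempty boundary, such that
\begin{gather*}
\operatorname{diam}M\le D,\qquad \operatorname{inj}M\ge i_0,\qquad \|\mathrm{Rm}\|_{C^0}\le K_1^2,\qquad \|\mathrm{II}\|_{C^0}\le K_1,\\
\sum_{i=1}^5\|\nabla^i\mathrm{Rm}\|_{C^0}\le K_2,\qquad \sum_{i=1}^4\|\nabla^i\mathrm{II}\|_{C^0}\le K_2.
\end{gather*}
Here $\mathrm{Rm}$ is the curvature tensor and $\mathrm{II}$ is the second fundamental form of $\partial M$. As in \cite{BILL}, the number $\operatorname{inj}M$ bounds from below the injectivity radius of $\partial M$, the width of a normal collar, and the injectivity radius at points outside that collar. A constant is called \emph{uniform} if it depends only on $n,D,K_1,K_2,i_0$. Let $L=-\Delta_g$ be the Neumann Laplacian, with eigenvalues $0=\lambda_1<\lambda_2\le\cdots$.

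\begin{definition}\label{def-data}
A \emph{$\delta$-approximation} of the boundary spectral data of $M$ consists of the Riemannian manifold $\partial M$, numbers $\lambda_j^a\ge0$ and functions $\varphi_j^a\in C(\partial M)$ such that, for some orthonormal basis of eigenfunctions $\varphi_j$,
\[
\big|\sqrt{\lambda_j}-\sqrt{\lambda_j^a}\big|<\delta,\qquad \|\varphi_j-\varphi_j^a\|_{C^0(\partial M)}<\delta\qquad\text{for all }j\le\delta^{-1}.
\]
\end{definition}

\begin{theorem}\label{main}
There are uniform constants $\delta_0,C_1>0$ with the following property. From a $\delta$-approximation of the boundary spectral data of $M\in\mathcal M$, with $\delta<\delta_0$, one can directly construct a finite metric space $X$ satisfying
\[
d_{GH}(M,X)<C_1\big(\log|\log\delta|\big)^{-1/16}.
\]
\end{theorem}

The construction uses only the data and uniform constants. Hence the triangle inequality gives the following consequence.

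\begin{theorem}\label{two}
Let $M_1,M_2\in\mathcal M$ have isometric boundaries. If, under this isometry, the boundary spectral data of $M_2$ are a $\delta$-approximation of those of $M_1$, with $\delta<\delta_0$, then $d_{GH}(M_1,M_2)<2C_1(\log|\log\delta|)^{-1/16}$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1]{BILL}. In that result the exponent depends on $n$, the eigenfunctions are approximated in $C^2(\partial M)$, and $M$ is also assumed to be orientable, with a lower bound on the radius within which shortest paths are unique.
\end{remark}

The analytic part of the proof is a unique continuation estimate with the sharp speed. Put $\rho=d(\cdot,\partial M)$ and $H_\mu=e^{-L/\mu}$. Given a small $h>0$ and $z\in\partial M$, let $\Gamma_z$ be the closed ball of $\partial M$ with center $z$ and radius $20h$.

\begin{theorem}\label{uc}
There are uniform constants $C_0\ge23$ and $h_0>0$ with the following property. Let $M\in\mathcal M$, $0<h<h_0$, $\mu\ge\exp(h^{-8})$ and $C_0h\le T\le D+1$. Let $(\Sigma,U)$ be one of the pairs
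\begin{enumerate}[\rm(i)]
\item $\Sigma=B(x,2h)$ with $\rho(x)\ge3h$, and $U=\{\rho\ge3h,\ d(\cdot,x)\le T-C_0h\}$;
\item $\Sigma=\Gamma_z$ with $z\in\partial M$, and $U=\{\rho\ge3h,\ d(\cdot,z)\le T-C_0h\}$;
\item $\Sigma=\partial M$ and $U=\{\rho\le T-C_0h\}$.
\end{enumerate}
If $\|f\|_{L^2(M)}\le1$ and $u(t)=\cos(t\sqrt L)H_{\mu^4}f$, then
\[
\|u\|_{L^2(\Sigma\times(-T,T))}\le2e^{-\mu^3}\quad\Longrightarrow\quad\|H_\mu f\|_{L^2(U)}\le e^{-h^2\mu/5}.
\]
\end{theorem}

In \cite{BILL}, the corresponding step propagates the estimate of \cite{BKL1} through a sequence of non-characteristic domains, built from smoothed distance functions. We work instead with the heat flow $e^{-L/\zeta}f$. Where the wave vanishes for $|t|<T$, this flow decays like $e^{-I\Re\zeta}$ with $I\ge T^2/4$. For positive solutions, the Li--Yau inequality \cite{LY} suggests that the decay rate satisfies $|\nabla I|^2\le I$, so that $2\sqrt I$ is $1$-Lipschitz. We prove this, up to a small error, for solutions of any sign, after averaging over $\zeta$ in a wide half-annulus. Subharmonicity in $\zeta$ takes the place of positivity. Theorem \ref{uc} then follows by integration along a path, with no iteration.

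Several ingredients have a long history. The passage from waves to heat is Kannai's formula \cite{Ka}, and Gaussian transforms in time were used for unique continuation by Robbiano \cite{R}. Differentiating a frequency after splitting the generator into symmetric and skew parts is the logarithmic convexity method \cite{AN,EKPV,BP}. The angular mean we use is the one in Ahlfors' treatment of the Phragm\'en--Lindel\"of principle \cite{Ah}. Turning boundary values into a small source term is a variant of the extension step in \cite{BILL}.

For the reconstruction we select, as in \cite{BKL2,BILL}, initial values whose waves are small on an observation set. We use them to isolate the functions concentrated in a \emph{wave cap}, a standard object of the boundary control method (see e.g.\ \cite{HKO}). The error in Theorem \ref{uc} is exponentially small, so the theorem can be applied a second time, to measure the travel time between two caps, without losing another logarithm. This replaces the volume computations and slicing in \cite{BILL}, as well as the reconstruction from boundary distance functions \cite{KKL2} quoted there.

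Section \ref{sec-pre} lists the standard facts we use. Theorem \ref{uc} is proved in Section \ref{sec-uc}. Section \ref{sec-proj} constructs the projections associated with caps, and Section \ref{sec-dist} proves Theorem \ref{main}. Two elementary lemmas are postponed to Section \ref{sec-tech}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}
The letter $C$ denotes uniform constants, which may change from line to line, and $h$ is always smaller than a suitable uniform constant. We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $\one_U$ for multiplication by the indicator function of $U$. Our large parameters satisfy $\mu\ge\exp(h^{-8})$. Thus any fixed power of $h^{-1}$ is smaller than any fixed positive power of $\mu$, which we use without comment.

\subsection{Bounded geometry}
We recall the standard local description of $M\in\mathcal M$; see \cite{CGT,S}. Let $x^\perp$ denote a nearest boundary point to $x$. For a uniform $\rho_0>0$, the map $x\mapsto(x^\perp,\rho(x))$ identifies $\{\rho<\rho_0\}$ with $\partial M\times[0,\rho_0)$, and there
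\begin{equation}\label{collar}
g=d\rho^2+g_\rho,\qquad e^{-C\rho}g_0\le g_\rho\le e^{C\rho}g_0.
\end{equation}
Near the boundary we use $\rho$ and normal coordinates of $\partial M$ as charts, and elsewhere normal coordinates of $M$. These charts have uniform size, and $g_{ij},g^{ij}$ are uniformly bounded in $C^3$. In particular, if $\rho(y)\ge3h$, then $d(\cdot,y)^2$ is smooth and uniformly bounded in $C^3$ on $B(y,5h/2)$.

For small $r$, the charts show that a ball of radius $2r$ is covered by $C$ balls of radius $r$. Since $M$ is a length space of diameter at most $D$, induction on the radius shows that $C$ charts cover $M$. Hence $M$ and $\partial M$ have volume at most $C$, and any subset of $M$ is covered by $Ch^{-n}$ balls of radius $h$ centered in that subset.

By \eqref{collar}, replacing $\rho$ by $\max\{\rho,3h\}$ along a path multiplies its length by at most $1+Ch$. Therefore
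\begin{equation}\label{path}
\text{any $x,y\in\{\rho\ge3h\}$ are joined in $\{\rho\ge3h\}$ by a path of length}\le d(x,y)+Ch.
\end{equation}

The $L^p$ and Schauder estimates for the Neumann problem \cite{ADN}, applied in these charts, give an integer $m=m(n)$ such that
\begin{equation}\label{elliptic}
\|v\|_{C^3(M)}\le C\|(1+L)^mv\|,\qquad v\in\operatorname{dom}L^m.
\end{equation}
Applied to the span of $\varphi_1,\dots,\varphi_j$, this yields $\sum_{i\le j}|\varphi_i(x)|^2\le C(1+\lambda_j)^{2m}$. Integration over $M$ gives
\begin{equation}\label{weyl}
j\le C(1+\lambda_j)^{2m}.
\end{equation}

\subsection{Wave operator and heat flow}
By \eqref{elliptic} and the spectral theorem,
\begin{equation}\label{apriori}
\|\cos(t\sqrt L)H_\mu f\|_{C^3(M\times\R)}\le\mu^C\|f\|,\qquad\mu\ge2.
\end{equation}
Finite speed of propagation (see e.g.\ \cite{KKL}) means that $\one_U\cos(t\sqrt L)\one_{U'}=0$ for $|t|<d(U,U')$. For $\zeta=re^{i\theta}$ with $|\theta|<\pi/2$, the Fourier transform of the Gaussian gives Kannai's formula
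\begin{equation}\label{kannai}
e^{-L/\zeta}=\int_\R k_\zeta(t)\cos(t\sqrt L)\,dt,\qquad k_\zeta(t)=(\zeta/4\pi)^{1/2}e^{-\zeta t^2/4}.
\end{equation}
Since $|k_\zeta|=(\cos\theta)^{-1/2}k_{\Re\zeta}$, we have
\begin{equation}\label{tail}
\int_{|t|\ge T}|k_\zeta(t)|\,dt\le(\cos\theta)^{-1/2}e^{-T^2\Re\zeta/4}.
\end{equation}
Together with finite speed of propagation, this gives the Davies--Gaffney estimate
\begin{equation}\label{gaffney}
\|\one_UH_\mu\one_{U'}\|\le e^{-\mu\,d(U,U')^2/4}.
\end{equation}

\section{Unique continuation through the heat flow}\label{sec-uc}

Fix a small $h$, numbers $\mu\ge\exp(h^{-8})$ and $0<T\le D+1$, and put $a=T^2/4$. We write
\[
\zeta=re^{i\theta}=e^{\sigma+i\theta},\qquad\xi=\Re\zeta=r\cos\theta.
\]
A dot denotes $\partial_\sigma$, which equals $\zeta\partial_\zeta$ on holomorphic functions. An $L^2$-valued function of $\zeta$ is called \emph{negligible} if its norm is at most $(\cos\theta)^{-1/2}e^{-a\xi}$ for $\mu\le r\le\mu^2$ and $|\theta|<\pi/2$.

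\subsection{The decay rate}\label{sub-rate}
Let $W(\zeta)\in C^\infty(M)$ be holomorphic near $\{\xi\ge0,\ \zeta\ne0\}$, and assume that on this set
\begin{equation}\label{W}
\|W\|\le1,\qquad\partial_{\mathbf n}W=0,\qquad\dot W-\zeta^{-1}LW\text{ is negligible}.
\end{equation}
The model is $e^{-L/\zeta}f$, for which the last expression vanishes. A \emph{weight} is a smooth function $\psi:M\to[-a,0]$ such that
\begin{equation}\label{weight}
|\nabla^k\psi|\le Ch^{-k}\quad(k=1,2,3),\qquad W\,\nabla\psi=0\ \text{ on }\partial M\text{ for all }\zeta.
\end{equation}
The uniform constant here is fixed large enough to admit the functions \eqref{psi-int} and \eqref{psi-bd} below.

Choose a smooth $\omega(\sigma)\ge0$ with integral $1$, supported in $(\log4\mu,\,2\log\mu)$, such that
\begin{equation}\label{omega}
\int(|\omega'|+|\omega''|)\,d\sigma\le C/\log\mu\le Ch^8.
\end{equation}
We average functions of $\zeta$ with respect to the probability measure given by
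\[
\E[G]=\frac2\pi\int_\R\int_{-\pi/2}^{\pi/2}G\,\cos^2\theta\;\omega(\sigma)\,d\theta\,d\sigma.
\]
The decay rate of $W$ with respect to the weight $\psi$ is
\[
I(\psi)=-\E[F/\xi],\qquad\text{where}\quad F=\tfrac12\log\big(e^{-2a\xi}+\|e^{\zeta\psi}W\|^2\big).
\]
Note that $-a\xi\le F\le1$.

To treat the two terms under the logarithm together, we adjoin to $M$ an isolated point of measure $1$. At this point we put $W=1$ and $\psi=-a$, and all spatial derivatives are zero. In the enlarged $L^2$ space, define
\[
V=e^{\zeta\psi}W,\qquad v=V/\|V\|,\qquad Q=|\nabla\psi|^2-\psi.
\]
Then $F=\log\|V\|$ and $\|V\|\ge e^{-a\xi}$. The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
There is a uniform $C_2\ge1$ such that $\E\langle Qv,v\rangle\le I(\psi)+C_2h^2$ for every weight $\psi$.
\end{lemma}

\begin{proof}
Conjugating $L$ by $e^{\zeta\psi}$, we obtain from \eqref{W}
\begin{equation}\label{ode}
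\dot V/\|V\|=\bar\zeta Sv+Av+R,\qquad\|R\|^2\le1/\cos\theta,
\end{equation}
where
\[
S=r^{-2}L-Q,\qquad A=2\nabla\psi\cdot\nabla+\Delta\psi-2ir\sin\theta\,Q.
\]
By \eqref{W} and \eqref{weight}, we have $\partial_{\mathbf n}v=0$, and both $v$ and $\nabla v$ vanish on the open part of $\partial M$ where $\nabla\psi\ne0$. Hence none of the integrations by parts over $M$ below has a boundary term. In particular $\Re\langle Av,v\rangle=0$. Put
\[
N=r^{-2}\|\nabla v\|^2,\qquad\beta=\langle Sv,v\rangle=N-\langle Qv,v\rangle.
\]
Let $Y$ and $Z$ be the components orthogonal to $v$ of $Sv$ and $\dot V/\|V\|$, respectively. Differentiating $F=\log\|V\|$ and $\beta=\langle SV,V\rangle/\|V\|^2$, and using $\dot S=-2r^{-2}L$, we get
\begin{equation}\label{identities}
\dot F=\xi\beta+\Re\langle R,v\rangle,\qquad\dot\beta=-2N+2\Re\langle Y,Z\rangle,\qquad F_{\sigma\sigma}+F_{\theta\theta}=2\|Z\|^2.
\end{equation}
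The last identity holds for any nonvanishing holomorphic function $V$ with values in a Hilbert space. We will show that $\E\beta=-I(\psi)+O(h^8)$ and $\E N\le Ch^2$, which proves the lemma.

\smallskip
\emph{Step 1: the averages of $\beta$ and $\dot\beta$.}
Let $\vartheta$ be $\omega$ or $\omega'$. The first identity in \eqref{identities} and an integration by parts in $\sigma$ give
\[
\iint\beta\cos^2\theta\;\vartheta\,d\theta\,d\sigma=\iint\frac Fr\cos\theta\,(\vartheta-\vartheta')\,d\theta\,d\sigma+O(\mu^{-1}).
\]
Since $|F|\le Cr$, these two choices of $\vartheta$ and \eqref{omega} yield
\begin{equation}\label{step1}
\E\beta=-I(\psi)+O(h^8),\qquad\E\dot\beta=O(h^8).
\end{equation}

\emph{Step 2: the average of $Z$.}
We apply Green's formula to the last identity in \eqref{identities}. As $e^{-\sigma}\cos\theta$ is harmonic and vanishes for $\theta=\pm\pi/2$,
\begin{equation}\label{step2}
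\begin{split}
\pi\,\E\big[\|Z\|^2/\xi\big]&=\iint(F_{\sigma\sigma}+F_{\theta\theta})\,e^{-\sigma}\cos\theta\;\omega\,d\theta\,d\sigma\\
&=\iint\frac Fr\cos\theta\,(\omega''-2\omega')\,d\theta\,d\sigma+\int\frac{F(ir)+F(-ir)}r\,\omega\,d\sigma\le Ch^8.
\end{split}
\end{equation}

\emph{Step 3: the average of $Y$.}
Taking the inner product of \eqref{ode} with $Y=Sv-\beta v$ gives
\begin{equation}\label{pair}
\Re\langle Z,Y\rangle=\xi\|Y\|^2+\Re\langle Av,Sv\rangle+\Re\langle R,Y\rangle.
\end{equation}
Integration by parts shows that
\begin{align*}
\Re\langle Av,Sv\rangle=\int_M\Big(&2r^{-2}\,\nabla^2\psi(\nabla v,\nabla\bar v)+r^{-2}\Re(v\,\nabla\Delta\psi\cdot\nabla\bar v)\\
&+|v|^2\,\nabla\psi\cdot\nabla Q+2r^{-1}\sin\theta\,\Im(v\,\nabla Q\cdot\nabla\bar v)\Big).
\end{align*}
By \eqref{weight}, this is at most $Ch^{-4}(1+N)$ in absolute value. Thus \eqref{pair} implies
\[
\xi\|Y\|^2\le2\big(\|Z\|^2+\|R\|^2\big)/\xi+Ch^{-4}(1+N).
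\]
Since $\E[\|R\|^2/\xi]\le2/\mu$, we conclude from \eqref{step2} that
\begin{equation}\label{step3}
\E\big[\xi\|Y\|^2\big]\le Ch^{-4}(1+\E N).
\end{equation}

Finally, average the second identity in \eqref{identities}. By \eqref{step1}, \eqref{step2}, \eqref{step3} and the Cauchy--Schwarz inequality,
\[
\E N\le Ch^8+\E\big[\xi\|Y\|^2\big]^{1/2}\,\E\big[\|Z\|^2/\xi\big]^{1/2}\le Ch^2(1+\E N)^{1/2}.
\]
The function $N$ is continuous on the closed half-annulus, so $\E N$ is finite. Hence $\E N\le Ch^2$.
\end{proof}

Since $\langle Qv,v\rangle>0$, Lemma \ref{key} allows us to define the positive number
\[
\tau(\psi)=2\sqrt{I(\psi)+C_2h^2}.
\]
It plays the role of the time at which the wave reaches the set $\{\psi>-a\}$.

\begin{proposition}\label{tau}
The function $\tau$ has the following properties.
\begin{enumerate}[\rm(1)]
\item If $\psi\le\psi'$, then $\tau(\psi)\ge\tau(\psi')$.
\item Let $\psi_s$ be a family of weights, Lipschitz in $s$, with $|\partial_s\psi_s|\le|\nabla\psi_s|$ for almost every $s$. Then $s\mapsto\tau(\psi_s)$ is $1$-Lipschitz.
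\item If the restriction of $W$ to $\{\psi>-a\}$ is negligible, then $\tau(\psi)\ge T$.
\item If $\tau(\psi)\ge2h\sqrt{C_2+1}$, then $\|W(b)\|_{L^2(\{\psi=0\})}\le e^{-h^2b/3}$ for $0<b\le2\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $F$ increases with $\psi$.

(2) We have $\partial_sF=\xi\langle(\partial_s\psi_s)v,v\rangle$ and $|\nabla\psi_s|^2\le Q$. By the Cauchy--Schwarz inequality and Lemma \ref{key},
\[
|\partial_sI(\psi_s)|\le\E\big\langle|\nabla\psi_s|v,v\big\rangle\le\big(\E\langle Qv,v\rangle\big)^{1/2}\le\sqrt{I(\psi_s)+C_2h^2}.
\]

(3) Here $F\le-a\xi+\frac12\log(3/\cos\theta)$, so $I(\psi)\ge a-C/\mu\ge a-h^2$.

(4) The function $G=\log\|W\|_{L^2(\{\psi=0\})}$ is subharmonic in the right half-plane (or identically $-\infty$), and $G\le\min\{F,0\}$. Since $I(\psi)\ge h^2$, there is $r\in[4\mu,\mu^2]$ with
\[
\frac2\pi\int_{-\pi/2}^{\pi/2}G(re^{i\theta})\cos\theta\,d\theta\le-h^2r.
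\]
By odd reflection, the Poisson kernel of the half-disc of radius $r$ at the point $b\le r/2$ is given on the circular arc by
\[
\frac2\pi\,\frac{(r^2-b^2)\,rb\cos\theta}{|r^2e^{2i\theta}-b^2|^2}\ge\frac2\pi\,\frac b{3r}\cos\theta.
\]
As $G\le0$, it follows that $G(b)\le-h^2b/3$.
\end{proof}

\subsection{Proof of Theorem \ref{uc}}
Put
\[
w(\zeta)=e^{-L/\zeta}H_{\mu^4}f=\int_\R k_\zeta(t)u(t)\,dt.
\]
The middle expression is holomorphic for $\Re(1/\zeta)>-\mu^{-4}$, and $\dot w=\zeta^{-1}Lw$. We have $w(b)=H_\mu f$ for the number $b\in[\mu,2\mu]$ given by $b^{-1}=\mu^{-1}-\mu^{-4}$. It suffices to prove that
\begin{equation}\label{goal}
\|w(b)\|_{L^2(B(y,h))}\le\mu^Ce^{-h^2\mu/3}\qquad\text{for every }y\in U,
\end{equation}
because $U$ is covered by $Ch^{-n}$ such balls.

We use the following consequence of \eqref{tail} and of the bound $|k_\zeta|\le\mu$ for $r\le\mu^2$. If an $L^2$-valued function $q(t)$ satisfies
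\begin{equation}\label{small}
\sup_{t\in\R}\|q(t)\|\le\mu^C,\qquad\int_{-T}^T\|q(t)\|\,dt\le e^{-\mu^{5/2}},
\end{equation}
then $\mu^{-C'}\int k_\zeta q\,dt$ is negligible for every sufficiently large uniform $C'$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. If $\rho(y)\ge3h$, then
\begin{equation}\label{psi-int}
\psi^y=a\,\chi\big(d(\cdot,y)/h\big)-a
\end{equation}
is constant near $\partial M$, so it is a weight for any $W$. It vanishes on $B(y,h)$. When $y$ moves with speed at most $1$ in $\{\rho\ge3h\}$, these weights satisfy the hypothesis of Proposition \ref{tau}(2). Therefore \eqref{path} gives
\begin{equation}\label{move}
\tau(\psi^y)\ge\tau(\psi^x)-d(x,y)-Ch,\qquad x,y\in\{\rho\ge3h\}.
\end{equation}

\smallskip
\textbf{Interior observation.}
In case (i), take $W=\mu^{-C'}w$. The restriction of $u$ to $B(x,2h)$ satisfies \eqref{small}, so $\tau(\psi^x)\ge T$ by Proposition \ref{tau}(3). By \eqref{move}, $\tau(\psi^y)\ge(C_0-C)h$ for $y\in U$. If $C_0$ is large enough, Proposition \ref{tau}(4) gives \eqref{goal}.

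\smallskip
\textbf{Boundary observation.}
Fix $y\in U$. In case (iii), let $z$ be a nearest boundary point to $y$, so that $\Gamma_z\subset\Sigma$ in both remaining cases. By \eqref{apriori} and the interpolation inequality of Lemma \ref{interp},
\begin{equation}\label{C2}
\|u\|_{C^2(\Gamma_z\times(-T,T))}\le\mu^Ce^{-\mu^3/(n+3)}.
\end{equation}
In the collar, write $\ell(x)=d_{\partial M}(x^\perp,z)$. We extend the boundary values of a function $q$ by
\[
q^\sharp(x)=\chi\big(\rho(x)/h\big)\,\chi\big(\ell(x)/10h\big)\,q(x^\perp),
\]
with $q^\sharp=0$ outside the collar. By \eqref{apriori} and \eqref{C2}, both $u^\sharp$ and $(\partial_t^2+L)u^\sharp$ satisfy \eqref{small}. Take
\[
W=\mu^{-C'}(w-w^\sharp).
\]
Then $\partial_{\mathbf n}W=0$ on $\partial M$, and $W=0$ on $\partial M\cap\{\ell\le10h\}$. Since $Lu=-\partial_t^2u$,
\[
\dot W-\zeta^{-1}LW=\mu^{-C'}\zeta^{-1}\int_\R k_\zeta(t)\,(\partial_t^2+L)u^\sharp\,dt.
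\]
For large uniform $C'$, this function and $\mu^{-C'}w^\sharp$ are negligible, and $\|W\|\le1$ by \eqref{elliptic}. Thus \eqref{W} holds.

We now slide a weight into $M$ through the boundary. Let
\begin{equation}\label{psi-bd}
\psi_s=a\,\chi\big((\rho-s)/5h\big)\,\chi(\ell/5h)-a,\qquad-10h\le s\le0,
\end{equation}
with $\psi_s=-a$ outside the collar. These are weights, because $\nabla\psi_s=0$ where $\ell\ge10h$. Also $|\partial_s\psi_s|=|\partial_\rho\psi_s|\le|\nabla\psi_s|$ and $\psi_{-10h}\equiv-a$. Parts (3) and (2) of Proposition \ref{tau} give
\[
\tau(\psi_0)\ge T-10h.
\]
By \eqref{collar}, $\psi_0$ vanishes on $B(x,2h)$ whenever $x^\perp=z$ and $\rho(x)\le3h$.

If $\rho(y)<3h$, we are in case (iii), and we put $\psi=\psi_0$. Otherwise we put $\psi=\psi^y$ and let $x$ be the point with collar coordinates $(z,3h)$. Then $\psi^x\le\psi_0$, so Proposition \ref{tau}(1) and \eqref{move} give $\tau(\psi^y)\ge T-d(z,y)-Ch$. In both situations $\psi$ vanishes on $B(y,h)$ and $\tau(\psi)\ge(C_0-C)h$. For large $C_0$, Proposition \ref{tau}(4) yields
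\[
\|w(b)\|_{L^2(B(y,h))}\le\mu^{C'}e^{-h^2b/3}+\|w^\sharp(b)\|\le\mu^{C'}\big(e^{-h^2b/3}+e^{-ab}\big).
\]
Since $a\ge h^2$, this proves \eqref{goal} and the theorem. \qed

\section{Fourier coefficients and projections onto caps}\label{sec-proj}

Suppose we are given a $\delta$-approximation of the boundary spectral data, with $\delta$ small. We fix all the parameters by
\begin{equation}\label{parameters}
\mu=|\log\delta|^{1/16},\qquad\nu=\mu^4,\qquad h=(\log\mu)^{-1/8},\qquad\kappa=C_0h,\qquad\varepsilon=e^{-h^2\nu/10}.
\end{equation}
Thus $\delta=e^{-\nu^4}$, and Theorem \ref{uc} holds with either $\mu$ or $\nu$ as its large parameter. We write $H=H_\nu$, and identify $f=\sum f_j\varphi_j\in L^2(M)$ with $(f_j)\in\ell^2$.

\subsection{Operators determined by the data}
Let $\Phi(k)=e^{-bk^2}\cos(tk)$, where $\nu^{-4}\le b\le1$ and $|t|\le D+1$. Denote by $[\Phi(\sqrt L)]^a$ the diagonal operator on $\ell^2$ with entries $\Phi(\sqrt{\lambda_j^a})$ for $j\le\delta^{-1}$, and $0$ for larger $j$.

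\begin{lemma}\label{data}
If $\|f\|\le1$, then
\[
\big\|\Phi(\sqrt L)f-[\Phi(\sqrt L)]^af\big\|+\Big\|\Phi(\sqrt L)f-\sum_{j\le1/\delta}\Phi\big(\sqrt{\lambda_j^a}\big)f_j\varphi_j^a\Big\|_{C^0(\partial M)}\le e^{-3\nu^3}.
\]
\end{lemma}

\begin{proof}
We have $(1+k^2)^{2m}(|\Phi|+|\Phi'|)\le\nu^C$, and $|\varphi_j|\le C(1+\lambda_j)^m$ by \eqref{elliptic}. Hence an index $j\le\delta^{-1}$ contributes at most $\nu^C\delta|f_j|$ to either error, and these contributions add up to at most $\nu^C\sqrt\delta$. By \eqref{elliptic} and \eqref{weyl}, the remaining indices together contribute at most
\[
C\sup_{j>1/\delta}(1+\lambda_j)^m\big|\Phi(\sqrt{\lambda_j})\big|\le\nu^C\sup_{j>1/\delta}(1+\lambda_j)^{-m}\le\nu^C\sqrt\delta.
\]
It remains to recall that $\sqrt\delta=e^{-\nu^4/2}$.
\end{proof}

For a bounded operator $O$ on $\ell^2$ with values in a Hilbert space, and $b>0$, let $\Ker_bO$ be the spectral projection of $O^*O$ for the interval $[0,b^2]$. Then
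\begin{equation}\label{ker}
\|O\,\Ker_bO\|\le b,\qquad\|(1-\Ker_bO)f\|\le b^{-1}\|Of\|.
\end{equation}
Let $\Sigma$ be $\Gamma_z$ or $\partial M$, and let $\kappa\le T\le D+1$. The data determine the operator $O_{\Sigma,T}:\ell^2\to L^2(\Sigma\times(-T,T))$ and the projection $\Pi_{\Sigma,T}$ given by
\[
O_{\Sigma,T}f=\sum_{j\le1/\delta}e^{-\lambda_j^a/\nu^4}\cos\big(t\sqrt{\lambda_j^a}\big)f_j\varphi_j^a,\qquad\Pi_{\Sigma,T}=\Ker_{\exp(-\nu^3)}O_{\Sigma,T}.
\]
After smoothing by $H$, this projection acts as multiplication by the indicator function of $\{d(\cdot,\Sigma)>T\}$, in the following sense.

\begin{lemma}\label{Pi}
Let $\Pi=\Pi_{\Sigma,T}$.
\begin{enumerate}[\rm(1)]
\item If $U$ is the set associated with $\Sigma$ and $T$ in Theorem \ref{uc}, then $\|\one_UH\Pi\|\le\varepsilon^2$.
\item If $d(U,\Sigma)\ge T+3h$, then $\|\one_UH(1-\Pi)\|\le\varepsilon^2$.
\end{enumerate}
\end{lemma}

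\begin{proof}
(1) By \eqref{ker} and Lemma \ref{data}, every unit vector in the range of $\Pi$ satisfies the hypothesis of Theorem \ref{uc} with parameter $\nu$.

(2) Let $U'=\{d(\cdot,\Sigma)\ge T+2h\}$, let $f$ be a unit vector supported in $U'$, and let $|t|<T$. By finite speed of propagation and \eqref{gaffney}, the function $H_{\nu^4}\cos(t\sqrt L)f$ has $L^2$ norm at most $e^{-h^2\nu^4/4}$ on the $h$-neighborhood of $\Sigma$. By \eqref{apriori} and Lemma \ref{interp}, applied in coordinate half-balls of radius $h/2$, it is bounded by $e^{-3\nu^3}$ on $\Sigma$. Lemma \ref{data} now gives $\|O_{\Sigma,T}f\|\le e^{-2\nu^3}$, so $\|(1-\Pi)\one_{U'}\|\le e^{-\nu^3}$ by \eqref{ker}. Using \eqref{gaffney} again,
\[
\|(1-\Pi)H\one_U\|\le e^{-\nu^3}+\|\one_{M\setminus U'}H\one_U\|\le e^{-\nu^3}+e^{-h^2\nu/4}\le\varepsilon^2.
\]
Taking adjoints completes the proof.
\end{proof}

\subsection{Caps}
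For $p=(z,s)\in\partial M\times[6\kappa,D]$ and $1\le k\le6$, define the cap
\[
\cC_k(p)=\{x\in M:\ \rho(x)\ge s-k\kappa,\ \ d(x,z)\le s+k\kappa\}.
\]
It may be empty. By Lemma \ref{cap}, its diameter is at most $C\sqrt h$. For $2\le k\le5$ we put
\[
\Pi=\Pi_{\partial M,\,s-k\kappa},\qquad\Pi'=\Pi_{\Gamma_z,\,s+k\kappa},\qquad P_k(p)=\Ker_\varepsilon\big(f\mapsto((1-\Pi)f,\ \Pi'f)\big).
\]
On the coordinates $j>\delta^{-1}$, both $\Pi$ and $\Pi'$ are the identity, so $P_k(p)$ vanishes there. Thus $P_k(p)$ is a finite matrix, obtained from the data by diagonalizing three Hermitian matrices.

\begin{proposition}\label{P}
For $2\le k\le5$,
\[
\big\|\one_{M\setminus\cC_{k+1}(p)}HP_k(p)\big\|\le4\varepsilon,\qquad\big\|(1-P_k(p))H\one_{\cC_{k-1}(p)}\big\|\le2\varepsilon.
\]
\end{proposition}

\begin{proof}
Write $P=P_k(p)$. By \eqref{ker}, $P$ is within $\varepsilon$ of both $\Pi P$ and $(1-\Pi')P$. The complement of $\cC_{k+1}(p)$ is the union of
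\[
U_1=\{\rho<s-(k+1)\kappa\},\qquad U_2=\{d(\cdot,z)>s+(k+1)\kappa\}.
\]
Lemma \ref{Pi}(1) applies to $\Pi$ on $U_1$. Since $\kappa\ge23h$, Lemma \ref{Pi}(2) applies to $\Pi'$ on $U_2$. Hence $\|\one_{U_i}HP\|\le\varepsilon+\varepsilon^2$ for $i=1,2$, which gives the first estimate.

On $U=\cC_{k-1}(p)$ we have $\rho\ge2\kappa\ge3h$. There Lemma \ref{Pi}(2) applies to $\Pi$, and Lemma \ref{Pi}(1) applies to $\Pi'$. By taking adjoints, $(1-\Pi)H\one_U$ and $\Pi'H\one_U$ have norm at most $\varepsilon^2$. The second estimate follows from \eqref{ker}.
\end{proof}

\section{Approximation of the distance function}\label{sec-dist}

The points of our metric space are the caps that the data show to be nonempty, and the distance is the time a wave needs to pass from one to another.

\begin{definition}
Choose a finite $h$-net $\mathcal Z$ in $\partial M$. Let $X$ be the set of pairs $p=(z,s)$ with $z\in\mathcal Z$ and $s\in h\mathbb Z\cap[6\kappa,D]$ such that
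\[
\big\|[H]^aP_2(p)\big\|\ge1/2.
\]
For $p,q\in X$, let $\widehat d(p,q)$ be the infimum of those $t\in[0,D+1]$ for which
\begin{equation}\label{arrival}
\big\|P_5(p)\,[H^2\cos(t\sqrt L)]^a\,P_5(q)\big\|\ge\sqrt\varepsilon.
\end{equation}
If there is no such $t$, put $\widehat d(p,q)=D+1$.
\end{definition}

The function $\widehat d$ is symmetric, as one sees by taking adjoints. If $p\in X$, then $\cC_3(p)$ is nonempty by Lemma \ref{data} and the first estimate of Proposition \ref{P}. For the purpose of the proof, choose $x_p\in\cC_3(p)$. Then $B(x_p,2h)\subset\cC_4(p)$.

\begin{proposition}\label{approx}
The points $x_p$, $p\in X$, form a $C\sqrt h$-net in $M$, and
\[
|\widehat d(p,q)-d(x_p,x_q)|\le C\sqrt h\qquad\text{for all }p,q\in X.
\]
\end{proposition}

\begin{proof}
For $\rho(x)\ge3h$, choose a function $f_x$ supported in $B(x,h)$ with $\|f_x\|=1$ and $\|\nabla f_x\|\le C/h$. By the spectral theorem,
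\begin{equation}\label{bump}
\|e^{-bL}f_x-f_x\|\le\sqrt b\,\|\nabla f_x\|\le1/4\qquad\text{for }0\le b\le4/\mu.
\end{equation}

\emph{Density.} By \eqref{collar}, every point of $M$ is within $7\kappa$ of a point $x$ with $\rho(x)\ge7\kappa$. For such $x$, choose $z\in\mathcal Z$ within $h$ of $x^\perp$, choose $s\in h\mathbb Z$ with $\rho(x)-h\le s\le\rho(x)$, and put $p=(z,s)$. Then $B(x,h)\subset\cC_1(p)$. Proposition \ref{P} and \eqref{bump} give
\[
\|HP_2(p)Hf_x\|\ge\|H^2f_x\|-2\varepsilon\ge3/4-2\varepsilon.
\]
Hence $p\in X$ by Lemma \ref{data}. Both $x$ and $x_p$ lie in $\cC_3(p)$, so $d(x,x_p)\le C\sqrt h$.

\smallskip
\emph{Lower bound.} By Lemma \ref{data}, the operator in \eqref{arrival} is within $\varepsilon$ of
\[
J(t)=P_5(p)H\cos(t\sqrt L)HP_5(q).
\]
If $0\le t<d(\cC_6(p),\cC_6(q))$, then Proposition \ref{P} and finite speed of propagation give $\|J(t)\|\le8\varepsilon$, and \eqref{arrival} fails. Therefore
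\[
\widehat d(p,q)\ge d(\cC_6(p),\cC_6(q))\ge d(x_p,x_q)-C\sqrt h.
\]

\emph{Upper bound.} Put $T=d(x_p,x_q)+2\kappa$ and suppose that $\widehat d(p,q)>T$. Then $\|J(t)\|\le2\sqrt\varepsilon$ for $|t|\le T$. Let $\Sigma=B(x_p,2h)$. The second estimate of Proposition \ref{P} allows us to remove both projections from $\one_\Sigma HJ(t)Hf_{x_q}$ with a total error of at most $4\varepsilon$. Thus
\[
\|\one_\Sigma\cos(t\sqrt L)H^4f_{x_q}\|\le3\sqrt\varepsilon=3e^{-h^2\mu^4/20},\qquad|t|\le T.
\]
Since $H=H_{\mu^4}$, case (i) of Theorem \ref{uc} applies with parameter $\mu$ to $f=H^3f_{x_q}$. The set $U$ there contains $B(x_q,h)$, so
\[
\|H_\mu H^3f_{x_q}\|_{L^2(B(x_q,h))}\le e^{-h^2\mu/5}.
\]
By \eqref{bump}, the left-hand side is at least $3/4$. This contradiction shows that $\widehat d(p,q)\le d(x_p,x_q)+2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to correct $\widehat d$ to a metric. Let
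\[
\eta=h+\max_{p,q,q'\in X}\big(\widehat d(p,q')-\widehat d(p,q)-\widehat d(q,q')\big)_+.
\]
Put $d_X(p,p)=0$, and $d_X(p,q)=\widehat d(p,q)+\eta$ for $p\ne q$. This is a metric on $X$, computed from the data. By Proposition \ref{approx}, we have $\eta\le C\sqrt h$, and the map $p\mapsto x_p$ has distortion at most $C\sqrt h$ and a $C\sqrt h$-dense image. Consequently, by \eqref{parameters},
\[
d_{GH}(M,X)\le C\sqrt h=C\Big(\frac1{16}\log|\log\delta|\Big)^{-1/16}.\qedhere
\]
\end{proof}

\section{Technical lemmas}\label{sec-tech}

The first lemma is a standard interpolation inequality.

\begin{lemma}\label{interp}
Let $0<b\le1$. Let $\Omega\subset\R^n$ be a half-ball, or the product of a ball and an interval, with all radii at least $b$. If $\|v\|_{L^2(\Omega)}\le b^{n+3}$, then
\[
\|v\|_{C^2(\Omega)}\le C(n)\,b\,\big(1+\|v\|_{C^3(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
For $x\in\Omega$, the convex set $\Omega\cap B(x,b)$ contains a ball of radius $b/10$. On this ball, the second-order Taylor polynomial of $v$ at $x$ has root mean square at most $Cb^3(1+\|v\|_{C^3})$. Rescale by $b$ and use the equivalence of norms on quadratic polynomials. This gives $|\partial^\alpha v(x)|\le Cb^{3-|\alpha|}(1+\|v\|_{C^3})$ for $|\alpha|\le2$.
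\end{proof}

The second lemma bounds the size of a cap at any depth, including caps that meet the cut locus of the boundary.

\begin{lemma}\label{cap}
Let $z\in\partial M$, $s\ge0$, and let $\eta>0$ be smaller than a uniform constant. Then the set $\{\rho\ge s-\eta,\ d(\cdot,z)\le s+\eta\}$ has diameter at most $C\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ belong to the set, and let $\gamma_i:[0,l_i]\to M$ be a shortest path of unit speed from $z$ to $x_i$. Then $|l_i-s|\le\eta$. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{height}
t-2\eta\le\rho(\gamma_i(t))\le t.
\end{equation}
It suffices to show that $d(\gamma_1(l),\gamma_2(l))\le C\sqrt\eta$ for $l=\min\{l_1,l_2\}$. Up to the time $t_1=\min\{l,\rho_0/2\}$ both paths lie in the collar, and
\begin{equation}\label{normal}
\int_0^{t_1}|\gamma_i'-\nabla\rho|^2\,dt=2\big(t_1-\rho(\gamma_i(t_1))\big)\le4\eta.
\end{equation}
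By the Cauchy--Schwarz inequality, for $t\le t_1$ the point $\gamma_i(t)$ is within $C\sqrt\eta$ of the point with collar coordinates $(z,t)$. This settles the case $l\le\rho_0/2$.

Otherwise \eqref{normal} gives $t_0\in[\rho_0/4,\rho_0/2]$ with $|\gamma_i'(t_0)-\nabla\rho|\le C\sqrt\eta$ for both $i$. Hence $\gamma_1'(t_0)$ and $\gamma_2'(t_0)$ are joined by a path of length at most $C\sqrt\eta$ in the unit tangent bundle. By \eqref{height}, on $[t_0,l]$ both $\gamma_i$ stay in $\{\rho\ge\rho_0/5\}$, so they are ordinary geodesics there.

Consider the family of geodesics whose velocities at time $t_0$ run along this path. Since the curvature is bounded and $l\le D$, the Jacobi equation shows that up to time $l$ they stay within $C\sqrt\eta$ of $\gamma_1$, as long as they all exist. For small $\eta$, none of them can therefore reach $\partial M$ by time $l$. The family ends with $\gamma_2$, so $d(\gamma_1(l),\gamma_2(l))\le C\sqrt\eta$.
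\end{proof}

\end{document}
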